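# ON A MULTIVARIATE VERSION OF THE KOMLÓS–MAJOR–TUSNÁDY THEOREM

Claude

*Autonomous unpublished manuscript*

*Summary:* We show that the whole sequence of degenerate $U$-statistics of order $k$ with an arbitrary bounded kernel can be coupled with the corresponding multiple Wiener–Itô integrals, with an almost sure error of $n^{(k-1)/2}$ times a power of $\log n$. For kernels in $L^p$, $p>2$, the power of $n$ becomes $(k-1)/2+1/p$. Both powers of $n$ are optimal, and no smoothness or spectral condition is imposed on the kernel. We also prove an exponential inequality for the error. These results follow from a dimension-free coupling theorem for vector valued polynomials of independent random variables.

## 1. Introduction.

Let $\xi_1,\xi_2,\dots$ be independent random variables with common law $\mu$ on a standard Borel space $X$. Let $f$ be a symmetric function of $k$ variables which is *canonical*, that is, its $\mu$-integral in any one variable vanishes. We study the degenerate $U$-statistics
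$$
I_{n,k}(f)=\sum_{1\le j_1<\dots<j_k\le n}f(\xi_{j_1},\dots,\xi_{j_k}). \tag{1.1}
$$
Their Gaussian counterparts are the Wiener–Itô integrals
$$
J_{n,k}(f)=\frac1{k!}\int_{([0,n]\times X)^k}f(x_1,\dots,x_k)\,W(dt_1,dx_1)\cdots W(dt_k,dx_k), \tag{1.2}
$$
where $W$ is a white noise on $[0,\infty)\times X$ with control measure $dt\times\mu$. The variable $n^{-k/2}J_{n,k}(f)$ has the law of $J_{1,k}(f)$, and this is the limit law of $n^{-k/2}I_{n,k}(f)$ (see [7]).

Major [18] proved a sharp tail bound for $k$-fold Wiener–Itô integrals $J$ in terms of their variance. We shall use it in the weak form
$$
P\bigl(|J|>C\|J\|_2\,x^{k/2}\bigr)\le Ce^{-x},\qquad x>0,\quad C=C(k). \tag{1.3}
$$
His multivariate Bernstein inequality says that a degenerate $U$-statistic with a bounded kernel obeys almost the same sharp bound, up to a certain level. Latała [14] and Adamczak [1] later found finer estimates, which depend on further norms of the kernel and contain unspecified constants in the exponent.

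All these results show that $I_{n,k}(f)$ and $J_{n,k}(f)$ satisfy similar *bounds*. Behind them lies the question of how close the two objects themselves are. For $k=1$ the answer is given by Komlós, Major and Tusnády [13] and Major [17]. On a suitable probability space the difference is $O(\log n)$ for bounded $f$, and $o(n^{1/p})$ for $f\in L^p$, $p>2$.

For $k\ge2$, almost sure approximations were proved by Dehling, Denker and Philipp [6] and by Dehling [5]. Recent work on statistics of order two, motivated by sequential inference, can be found in [4] and [16]. The usual method replaces $f$ by a kernel of finite rank and then applies a coupling for sums of random vectors. A rate obtained in this way depends on how well $f$ can be approximated, and for a bounded kernel this approximation can be arbitrarily slow. The invariance principle of Mossel, O'Donnell and Oleszkiewicz [19] needs no such approximation, but it concerns the law of a single polynomial. As far as I know, the optimal rate for the sequence (1.1) with a general kernel was not known for any $k\ge2$. Our main result determines it up to a logarithmic factor.

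**Theorem 1.** *Let $k\ge1$, $2<p\le\infty$, and let $f\in L^p(\mu^k)$ be symmetric and canonical. The sequence $\xi_1,\xi_2,\dots$ and the white noise $W$ can be constructed on one probability space so that*
$$
I_{n,k}(f)-J_{n,k}(f)=O\bigl(n^{(k-1)/2+1/p}(\log n)^{4k+8}\bigr)\quad\text{almost surely.}
$$

The power of $n$ cannot be lowered.

**Example 2.** *(a) Let the $\xi_j$ be symmetric signs and $f=x_1\cdots x_k$. There is a $c=c(k)>0$ such that in every construction*
$$P\bigl(|I_{n,k}(f)-J_{n,k}(f)|>cn^{(k-1)/2}\bigr)\ge\tfrac12,\qquad n\ge k.$$

*(b) Let $2<p<p'<\infty$ and $f=\varphi(x_1)\cdots\varphi(x_k)$, where $\varphi\in L^p\setminus L^{p'}$ has mean 0 and variance 1. No construction gives the almost sure error $o(n^{(k-1)/2+1/p'})$.*

*Proof of Example 2.* (a) Here $I_{n,k}(f)$ is a function of $\xi_1+\dots+\xi_n$. Hence with probability at least $3/4$ it takes one of at most $3\sqrt n$ given values. The $cn^{(k-1)/2}$-neighbourhood of these values has Lebesgue measure at most $6cn^{k/2}$. The law of $n^{-k/2}J_{n,k}(f)$ is absolutely continuous and does not depend on $n$. So for small $c$ the variable $J_{n,k}(f)$ lies in this neighbourhood with probability at most $1/4$.

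(b) By (1.3), $J_{n,k}(f)-J_{n-1,k}(f)=O(n^{(k-1)/2}(\log n)^{k/2})$ almost surely. On the other hand, $I_{n,k}(f)-I_{n-1,k}(f)=\varphi(\xi_n)V_n$, where $V_n$ depends on $\xi_1,\dots,\xi_{n-1}$. By [7], for some $c>0$ the events $A_n=\{|V_n|\ge cn^{(k-1)/2}\}$ satisfy $\liminf P(A_n)>0$.

The numbers $p_n=P(|\varphi(\xi_1)|>n^{1/p'})$ have an infinite sum, so $\sum p_n1_{A_n}=\infty$ with positive probability. On this event, by the conditional Borel–Cantelli lemma, $I_{n,k}(f)$ has infinitely many jumps larger than $cn^{(k-1)/2+1/p'}$. ∎

For bounded kernels we also have an exponential inequality. It holds for vector valued kernels, and $|\cdot|$ will denote the Euclidean norm.

**Theorem 3.** *Let $f\colon X^k\to\mathbb R^d$ be symmetric and canonical, with $|f|\le1$. For every $n\ge k$ and $x\ge1$ there is a construction in which, for all unit vectors $\theta$,*
$$
P\Bigl(\max_{m\le n}\bigl|\langle\theta,I_{m,k}(f)-J_{m,k}(f)\rangle\bigr|>Cn^{(k-1)/2}(x+\log n)^{3k+6}\Bigr)\le e^{-x}.
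$$
*The constant $C$ depends only on $k$.*

Take $d=1$ and put $\Delta=Cn^{-1/2}(x+\log n)^{3k+6}$. Then for all $u$,
$$
P(|J_{1,k}(f)|>u+\Delta)-e^{-x}\le P\bigl(n^{-k/2}|I_{n,k}(f)|>u\bigr)\le P(|J_{1,k}(f)|>u-\Delta)+e^{-x}. \tag{1.4}
$$
Thus the tail of the $U$-statistic is compared, from both sides, with the tail of the Wiener–Itô integral of *the same kernel*. Since one construction serves all $\theta$, a union bound extends Theorem 3 to large families of kernels $\langle\theta,f\rangle$.

Theorems 1 and 3 are consequences of the following result, in which neither symmetry nor identical distribution is needed.

**Theorem 4.** *Let $\xi_1,\dots,\xi_n$ be independent with laws $\mu_1,\dots,\mu_n$ on standard Borel spaces. Let $W_1,\dots,W_n$ be independent white noises with these control measures. For $I\subset\{1,\dots,n\}$, $1\le|I|\le k$, let $f_I$ be a bounded canonical $\mathbb R^d$-valued function of the variables $x_i$, $i\in I$. Put*
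$$
S=\sum_If_I(\xi_I),\qquad \tilde S=\sum_I\int f_I\prod_{i\in I}W_i(dx_i),\qquad \tau^2=\max_i\sum_{I\ni i}\sup|f_I|^2 .
$$
*For every $L\ge1+\log n$ there is a coupling of $S$ and $\tilde S$ such that, for all unit vectors $\theta$,*
$$
P\bigl(|\langle\theta,S-\tilde S\rangle|>C\tau L^{3k+5}\bigr)\le e^{-L},\qquad C=C(k).
$$

I do not claim that the powers of the logarithm are optimal. For $k=1$, [13] gives better ones in Theorem 1. Also, (1.4) is useful only for $x$ up to a small power of $n$, so it does not replace the inequality of [18] in the far tail.

Section 2 explains the method and states two propositions. Theorem 4 is deduced from the first of them in Section 3. The propositions are proved in Sections 4 and 5, and Theorems 1 and 3 in Section 6. The Appendix reduces Theorem 4 to finite spaces.

## 2. The idea of the proof.

Throughout, $C$ denotes constants depending only on $k$, and $\|Y\|_r=(E|Y|^r)^{1/r}$. For operators, $|\cdot|$ is the Hilbert–Schmidt norm and $|\cdot|_{\rm op}$ the operator norm. We write $\pi$ for the orthogonal projection onto canonical functions. It increases the supremum norm by a factor of at most $2^k$.

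We use two standard facts about standard Borel spaces without further comment. Couplings of consecutive pairs of laws can be glued together. A coupling of functions of two random elements extends to a coupling of the elements themselves.

In proving Theorem 4 we may assume that $\tau\le1$ and that $L$ exceeds a large constant. It is then enough to bound the probability by $Ce^{-2L}$. By the Appendix we may also assume that each $\mu_i$ is uniform on $M=\lceil e^{12L}\rceil$ points. These assumptions are in force in Sections 2–5, and we put $q=2L$.

Let $H_i\subset L^2(\mu_i)$ be the space of functions with mean zero, and let $H=\bigoplus H_i$. Let $e_a\in H_i$ represent evaluation at the point $a$. Then $M^{-1}\sum_ae_a\otimes e_a=\mathrm{Id}$. The map
$$
Q(z)=\sum_I\int f_I\prod_{i\in I}z_i(x_i)\,\mu_i(dx_i),\qquad z=(z_i)\in H,
$$
has degree at most $k$ and is affine in each $z_i$. We have $S=Q(e_{\xi_1},\dots,e_{\xi_n})$, while $\tilde S$ has the law of $Q(G)$ for a standard Gaussian vector $G=(G_i)$ in $H$.

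We join these two laws by a curve. Let $\nu_i(t)$ be independent Wright–Fisher diffusions started from $\mu_i$. These are the diffusions on the simplex of probability vectors with generator $\frac12\sum_{a,b}\nu(a)(\delta_{ab}-\nu(b))\partial_a\partial_b$ (see [10]). Put
$$
y_i=\sum_a\nu_i(a)e_a,\qquad \Gamma_i=\sum_a\nu_i(a)\,e_a\otimes e_a-y_i\otimes y_i,\qquad s=e^{-t/2}.
$$
Then $y_i(t)$ is a bounded martingale with quadratic variation $\Gamma_i\,dt$. Consequently $E\Gamma_i(t)=\mathrm{Id}-\int_0^tE\Gamma_i$, that is,
$$
E\Gamma_i(t)=s^2\,\mathrm{Id}. \tag{2.1}
$$
Let $\Xi$ be the block diagonal operator on $H$ with blocks $\Xi_i=\Gamma_i-s^2\mathrm{Id}$. Its blocks are independent and centred, and $|\Xi|_{\rm op}\le M$.

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$, with $Z$, $G$ and the diffusions independent. Define
$$
F_t=Q(y+sG)+Z,\qquad U=\nabla Q(y+sG)\colon H\to\mathbb R^d,\qquad R=U\,\Xi\,U^T .
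$$
The restriction $U_i$ of $U$ to $H_i$ does not depend on $(\nu_i,G_i)$. Since $Q$ is affine in each $z_i$, Itô's formula and Gaussian integration by parts give
$$
\frac d{dt}E\phi(F_t)=\frac12E\operatorname{tr}\bigl(\nabla^2\phi(F_t)R\bigr),\qquad \phi\in C_c^\infty(\mathbb R^d). \tag{2.2}
$$
The next proposition says that this second order equation is a transport equation with a small velocity.

**Proposition A.** *There are random vectors $Y'_t,Y''_t$, measurable in $t$ and with second moments bounded in $t$, such that for all $\phi\in C_c^\infty(\mathbb R^d)$*
$$
\tfrac12E\operatorname{tr}\bigl(\nabla^2\phi(F_t)R\bigr)=E\langle\nabla\phi(F_t),Y'_t+Y''_t\rangle,
$$
*and for all unit vectors $\theta$*
$$
\|\langle\theta,Y'_t\rangle\|_q\le CL^{3k+4},\qquad E|\langle\theta,Y''_t\rangle|\le Ce^{-3L}.
$$

To prove it we want to write $R$, up to a small remainder, as $sUV+sV^TU^T$, and then integrate by parts in $G$. This requires a $V$ that is both small and smooth. The obvious candidates involve the inverse of $UU^T$, which is singular at the critical points of $Q$ and is correlated with $\Xi$.

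We get round this by viewing the state of the system as one vertex of a random discrete cube, on which $U$ is a polynomial of low degree. The average of $U^TU$ over the cube dominates its value at every vertex. Moreover, a function of the whole cube becomes smooth when it is conditioned on one vertex. Resolvents of the average therefore provide smooth substitutes for the inverse.

To state the estimate they satisfy, fix $t$ and regard $U$ and $\Xi$ as functions of the state $\zeta=(\nu_i,G_i)_{i\le n}$. A *$\rho$-copy* $\zeta'$ of $\zeta$ is obtained in two independent steps:

- $G$ is replaced by $\rho G+\sqrt{1-\rho^2}\,\tilde G$, where $\tilde G$ is an independent copy of $G$.
- Each $\nu_i$ is replaced by an independent copy with probability $1-\rho$, independently for different $i$.

Put $T_\rho g(\zeta)=E[g(\zeta')\mid\zeta]$. Then $T_\rho=T^G_\rho T^\nu_\rho$, the two factors corresponding to the two steps.

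Let $N=\lceil C_1L\rceil$, where $C_1=C_1(k)$ will be chosen in Section 5. Let $\zeta^*$ be a $\rho^*$-copy of $\zeta$, where $N\rho^*$ is an independent binomial variable with parameters $N$ and $1/2$. Let $B(\zeta)$ be a linear map from $H$ to a Euclidean space. We call $B$ *$\lambda$-admissible* if
$$
|B(\zeta)c|^2\le\min\Bigl\{E\bigl[\,|U(\zeta^*)c|^2\bigm|\zeta\bigr],\ \lambda s^{-2}|c|^2\Bigr\}\qquad\text{for all }c\in H. \tag{2.3}
$$

**Proposition B.** *Let $\lambda\ge1$, let $B$ and $D$ be $\lambda$-admissible, and let $\rho_1,\rho_2,\rho_3\in[0,1-h]$ with $0<h<1$. Then for every unit vector $\theta$,*
$$
\Bigl\|T^\nu_{\rho_1}\bigl\{(T_{\rho_2}B)\,\Xi\,(T_{\rho_3}D)^T\theta\bigr\}\Bigr\|_q\le CL^{2k-1}h^{-3/2}\min(\sqrt\lambda,Mn).
$$

Several ingredients come from earlier work. Martingale embeddings were used for the multivariate central limit theorem by Eldan, Mikulincer and Zhai [8]. Bounds on transport distances through the velocity of an interpolation appear in [15] and [3]. The weights $\chi_i$ of Section 4 follow Ivanisvili, van Handel and Volberg [11]. Markov's inequality for the polynomial $\rho\mapsto T_\rho g$ is used as in Eskenazis and Ivanisvili [9]. The cube was suggested by restrictions of polynomials to random low dimensional sets, as in Kane [12].

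## 3. The proof of Theorem 4.

We begin with a standard moment estimate, valid for general $\mu_i$. For $r\ge2$, and for vector valued $Y_0,Y_1$ with $E[Y_1\mid Y_0]=0$,
$$
\|Y_0+Y_1\|_r^2\le\|Y_0\|_r^2+(r-1)\|Y_1\|_r^2. \tag{3.1}
$$
The scalar case is in [20]. The vector case follows by taking the scalar product with an independent standard Gaussian vector.

**Lemma 1.** *Let $r\ge2$. Let $\sigma_1,\dots,\sigma_n$ be independent random signed measures or white noises such that, for all vector valued $\varphi$ with $\int\varphi\,d\mu_i=0$,*
$$
E\int\varphi\,d\sigma_i=0,\qquad \Bigl\|\int\varphi\,d\sigma_i\Bigr\|_r\le2\sqrt r\,\|\varphi\|_{L^r(\mu_i)} .
$$
*If $g_I$, $0\le|I|\le l$, are canonical, then*
$$
\Bigl\|\sum_I\int g_I\prod_{i\in I}d\sigma_i\Bigr\|_r\le(2r)^l\Bigl(\sum_I\sup|g_I|^2\Bigr)^{1/2}.
$$

*Proof.* Let $Y_I$ be the term indexed by $I$. Integrating one variable at a time gives $\|Y_I\|_r\le(2\sqrt r)^{|I|}\sup|g_I|$. It remains to show that $\|\sum Y_I\|_r^2\le\sum(r-1)^{|I|}\|Y_I\|_r^2$. This follows by induction on $n$. Separate the terms containing $\sigma_n$ by (3.1), apply the induction hypothesis to them conditionally on $\sigma_n$, and use Minkowski's inequality in $L^{r/2}$. ∎

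The hypothesis of the lemma holds for white noises and for random probability measures with mean $\mu_i$, the latter by Jensen's inequality. It therefore holds for $\nu_i+sW_i$ as well. This gives $\|U_ie_a\|_r\le(2r)^{k-1}$. Put $\beta(\zeta)=\max_{i,a}|U_i(\zeta)e_a|$. Since $nM\le e^{14L}$, we obtain
$$
\|\beta\|_{2q}\le CL^{k-1},\qquad |U_i|\le\beta . \tag{3.2}
$$
By (2.1), the vectors $y_i+sG_i$ are centred with identity covariance. Hence also $E|U_i|^2\le1$.

*Proof of Theorem 4.* Let $v'_t$ and $v''_t$ be Borel versions of the conditional expectations of $Y'_t$ and $Y''_t$ given $F_t$. By (2.2) and Proposition A, the laws of $F_t$, $0\le t\le4L$, solve the continuity equation with the square integrable velocity field $v_t=v'_t+v''_t$.

The superposition principle [2, Theorem 8.2.1] now provides a random absolutely continuous curve $\gamma_t$ such that $\gamma_t$ has the law of $F_t$ and $\dot\gamma_t=v_t(\gamma_t)$. Conditional expectation contracts $L^q$ and $L^1$. So $\langle\theta,\gamma_{4L}-\gamma_0\rangle$ is the sum of a variable with $L^q$-norm at most $CL^{3k+5}$ and a variable with $L^1$-norm at most $CLe^{-3L}$. By Markov's inequality,
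$$
P\bigl(|\langle\theta,\gamma_{4L}-\gamma_0\rangle|>CL^{3k+5}\bigr)\le Ce^{-2L}. \tag{3.3}
$$

At $t=0$ we have $F_0=Q(G)+Z$. At $t=4L$ draw $\xi_i$ from $\nu_i(t)$, independently for different $i$. Then $\xi_i$ has law $\mu_i$, and $e_{\xi_i}-y_i-sG_i$ has covariance $2s^2\mathrm{Id}$. Changing the arguments of $Q$ one at a time gives
$$
\|S-Q(y+sG)\|_2\le\sqrt2\,ns\le\sqrt2\,e^{-L}.
$$
Finally, $P(|\langle\theta,Z\rangle|>2\sqrt L)\le2e^{-2L}$. Gluing the couplings at the two ends to (3.3) proves the theorem. ∎

## 4. The proof of Proposition B.

Put $\Lambda_i=(\Gamma_i+s^2\mathrm{Id})^{1/2}$, and let $\Lambda$ be the block diagonal operator with these blocks. Then $\Xi=\Lambda\Xi^0\Lambda$, where $\Xi^0$ is block diagonal and $|\Xi^0|_{\rm op}\le1$. Whatever probability vector $\nu_i$ is used to define $\Lambda_i$, and for every state $\zeta$,
$$
|U_i(\zeta)\Lambda_i|^2_{\rm op}\le2\max_a|U_i(\zeta)e_a|^2\le2\beta(\zeta)^2. \tag{4.1}
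$$

Fix $\rho\le1-h$. Let $\zeta'$ be a $\rho$-copy of $\zeta$, and let $\mathcal J$ be the set of indices $i$ for which $\nu_i$ was replaced. The variables
$$
\chi_i=1-\frac{1_{\{i\in\mathcal J\}}}{1-\rho}
$$
are independent and centred, with $|\chi_i|\le1/h$ and $E\chi_i^2\le1/h$. Let $\zeta''$ be a $\rho^*$-copy of $\zeta'$, and put $\bar\beta^2=E[\beta(\zeta'')^2\mid\zeta]$. By (3.2), $\|\bar\beta\|_{2q}\le CL^{k-1}$.

Write $B_i$ for the restriction of $B$ to $H_i$. We split $T_\rho B=B^0+B^1$, where
$$
B^0_i=E[B_i(\zeta')\mid\zeta,\ i\in\mathcal J],\qquad B^1_i=E[\chi_iB_i(\zeta')\mid\zeta].
$$
Note that $B_i^0$ does not depend on $\nu_i$. We claim that
$$
|B^1\Lambda|_{\rm op}\le Ch^{-1/2}\bar\beta,\qquad \max_i|B^0_i\Lambda_i|_{\rm op}\le C\bar\beta, \tag{4.2}
$$
$$
\bigl\|\,|B^0\Lambda|_{\rm op}\bigr\|_{2q}\le Ch^{-1/2}L^{k-1/2}\sqrt\lambda. \tag{4.3}
$$

*Proof of (4.2).* For $c\in H$, Jensen's inequality and (2.3) give
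$$
|B^1c|^2\le E\Bigl[\,\Bigl|\sum_i\chi_iU_i(\zeta'')c_i\Bigr|^2\Bigm|\zeta\Bigr].
$$
Given $\zeta$ and $\rho^*$, the pairs $(\chi_j,\zeta''_j)$, $j\le n$, are independent. The operator $U_i(\zeta'')$ is a sum of functions of at most $k-1$ of these pairs, none of them the $i$-th. So the Hoeffding decomposition of the $i$-th summand involves only index sets that contain $i$ and have at most $k$ elements. Each such set occurs in at most $k$ summands. Orthogonality and the Schwarz inequality yield
$$
|B^1c|^2\le\frac kh\sum_iE\bigl[\,|U_i(\zeta'')c_i|^2\bigm|\zeta\bigr].
$$
Replacing $c$ by $\Lambda c$ and using (4.1) gives the first bound.

Similarly, $|B_i^0\Lambda_i|^2_{\rm op}\le2E[\max_a|U_i(\zeta'')e_a|^2\mid\zeta,\ i\in\mathcal J]$. The condition $i\in\mathcal J$ can be dropped, because $U_i$ does not depend on the $i$-th coordinate. This gives the second bound.

*Proof of (4.3).* By Jensen's inequality, in the order of symmetric operators,
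$$
B^0\Lambda^2(B^0)^T\le h^{-1}E[\Psi\mid\zeta],\qquad \Psi=\sum_{i\in\mathcal J}B_i(\zeta')\Lambda_i^2B_i(\zeta')^T .
$$
Here $\Lambda_i$ is computed from the original $\nu_i$. Given $\zeta'$ and $\mathcal J$, the $\nu_i$ with $i\in\mathcal J$ are independent and have their original laws. Thus $\Psi$ is conditionally a sum of independent positive semidefinite operators, with the following properties.

- They act on the range of $B(\zeta')$, whose dimension is at most $nM$.
- By (2.1) and (2.3), the sum of their means has norm at most $2s^2|B(\zeta')|_{\rm op}^2\le2\lambda$.
- By (2.3) and (4.1), each has norm at most $b=2E[\beta(\zeta'')^2\mid\zeta']$.

The matrix Chernoff inequality [21, Theorem 1.1] bounds the conditional probability of $|\Psi|_{\rm op}\ge u$ by $nMe^{-u/b}$ for $u\ge2e^2\lambda$. Hence
$$
\bigl\|\,|\Psi|_{\rm op}\bigr\|_q\le C\bigl(\lambda+(q+\log nM)\|b\|_q\bigr)\le C\lambda L^{2k-1},
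$$
which proves (4.3).

*Completion of the proof.* Split $T_{\rho_2}B=B^0+B^1$ and $T_{\rho_3}D=D^0+D^1$ in this way. The product $(T_{\rho_2}B)\Xi(T_{\rho_3}D)^T$ becomes a sum of four terms. Three of them contain $B^1$ or $D^1$. By (4.2), (4.3) and the Schwarz inequality, their operator norms are at most $Ch^{-1}L^{2k-3/2}\sqrt\lambda$ in $L^q$. The operator $T^\nu_{\rho_1}$ does not increase $L^q$-norms.

The fourth term, applied to $\theta$, equals $\sum_iw_i$ with $w_i=B^0_i\Xi_i(D^0_i)^T\theta$. The integral of $w_i$ with respect to $\nu_i$ vanishes. Now let $\zeta'$, $\mathcal J$ and $\chi_i$ refer to the operator $T^\nu_{\rho_1}$, so that $G$ is left unchanged. Then $E[1_{\{i\in\mathcal J\}}w_i(\zeta')\mid\zeta]=0$, and therefore
$$
T^\nu_{\rho_1}\sum_iw_i=E\Bigl[\sum_i\chi_iw_i(\zeta')\Bigm|\zeta\Bigr].
$$
The state $\zeta'$ has the law of $\zeta$ and is independent of $\mathcal J$. Applying (3.1) conditionally on $\zeta'$, and then (4.2) and (4.3), we get
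$$
\Bigl\|T^\nu_{\rho_1}\sum_iw_i\Bigr\|_q\le\frac{\sqrt q}h\Bigl\|\Bigl(\sum_i|w_i|^2\Bigr)^{1/2}\Bigr\|_q
\le\frac{\sqrt q}h\Bigl\|\max_i|B_i^0\Lambda_i|_{\rm op}\,|D^0\Lambda|_{\rm op}\Bigr\|_q\le CL^{2k-1}h^{-3/2}\sqrt\lambda .
$$

The bound with $Mn$ in place of $\sqrt\lambda$ is immediate. Indeed, $|\Xi|_{\rm op}\le M$, and (2.3) and (3.2) give $\|B\|_{2q},\|D\|_{2q}\le C\sqrt nL^{k-1}$. ∎

## 5. The proof of Proposition A.

*The cube.* Take the following independent objects:

- labels $b(1),\dots,b(n)$, uniform on $\{1,\dots,N\}$;
- two copies $\nu_i^{+},\nu_i^{-}$ of each $\nu_i$;
- standard Gaussian vectors $G^{j,+},G^{j,-}$ in $H$, for $1\le j\le N$.

For $\omega\in\{+1,-1\}^N$ define the state $\zeta^\omega$ by
$$
\nu_i^\omega=\nu_i^{\omega_{b(i)}},\qquad G^\omega=N^{-1/2}\sum_jG^{j,\omega_j}.
$$
Each $\zeta^\omega$ has the law of $\zeta$. If $\omega$ and $\omega'$ agree in $\rho N$ places, then $\zeta^{\omega'}$ is a $\rho$-copy of $\zeta^\omega$.

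The vector $y^\omega+sG^\omega$ is an affine function of $\omega$. Hence $U(\zeta^\omega)$ is a polynomial in $\omega$ of degree at most $k-1$, with at most $K=(N+1)^{k-1}$ monomials. Let $E_\omega$ denote the average over the cube, and put $\Sigma=E_\omega\,U(\zeta^\omega)^TU(\zeta^\omega)$. By Parseval's identity and the Schwarz inequality,
$$
|U(\zeta^\omega)c|^2\le K\langle c,\Sigma c\rangle\qquad\text{for all }\omega\text{ and }c. \tag{5.1}
$$
The joint law of $(\zeta^\omega,\Sigma)$ does not depend on $\omega$, and
$$
E\bigl[\langle c,\Sigma c\rangle\bigm|\zeta^\omega=\zeta\bigr]=E\bigl[\,|U(\zeta^*)c|^2\bigm|\zeta\bigr]. \tag{5.2}
$$

We say that a function of $\zeta$ has *degree at most $l$* if it is a finite sum of products $g((\nu_i)_{i\in J})P(G)$, where $g$ is integrable, $P$ is a polynomial and $|J|+\deg P\le l$. For such a function, the action of $T_\rho$ is polynomial in $\rho$ of degree at most $l$. Degrees add under multiplication of square integrable functions.

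By the Hoeffding and Hermite expansions, $L^2$ is the orthogonal sum of subspaces on which $T_\rho$ acts as $\rho^l$, $l=0,1,\dots$. Let $g^\circ$ be the projection of $g$ onto the functions of degree at most $N$.

**Lemma 2.** *Let $Y(\omega)$ be a random vector valued polynomial in $\omega$ of degree at most $k-1$. Suppose that the law of $(\zeta^\omega,Y(\omega))$ does not depend on $\omega$, and put $\bar Y(\zeta)=E[Y(\omega)\mid\zeta^\omega=\zeta]$. Then*
$$
\|\bar Y-\bar Y^\circ\|_2\le Ke^{-N/6}\|Y(\omega)\|_2 .
$$

*Proof.* Put $g=\bar Y-\bar Y^\circ$, and write $Y(\omega)=\sum_JY_J\omega^J$ with $\omega^J=\prod_{j\in J}\omega_j$. Then $\|Y_J\|_2\le\|Y(\omega)\|_2$, and
$$
\|g\|_2^2=E_\omega E\langle Y(\omega),g(\zeta^\omega)\rangle\le\sum_J\|Y_J\|_2\,\bigl\|E_\omega\,\omega^Jg(\zeta^\omega)\bigr\|_2 .
$$
If $\omega$ and $\omega'$ agree in $\rho N$ places, then
$$0\le E\langle g(\zeta^\omega),g(\zeta^{\omega'})\rangle=E\langle g,T_\rho g\rangle\le\rho^N\|g\|_2^2.$$
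So $\|E_\omega\,\omega^Jg(\zeta^\omega)\|_2^2\le\|g\|_2^2\,E(\rho^*)^N$. Finally,
$$E(\rho^*)^N\le Ee^{-N(1-\rho^*)}=\Bigl(\frac{1+e^{-1}}2\Bigr)^N\le e^{-N/3}.\qquad∎$$

*The decomposition of $R$.* For $\lambda\ge1$ put $A_\lambda=\lambda(\lambda+s^2\Sigma)^{-1}$ and $\bar A_\lambda(\zeta)=E[A_\lambda\mid\zeta^\omega=\zeta]$. Define
$$
B_\lambda=s^{-1}\lambda^{3/2}\,\partial_\lambda\bar A_\lambda,\qquad D_\lambda=K^{-1/2}U\bar A_\lambda .
$$
These are the conditional expectations, given $\zeta^\omega=\zeta$, of
$$
s\lambda^{3/2}\Sigma(\lambda+s^2\Sigma)^{-2}\qquad\text{and}\qquad K^{-1/2}U(\zeta^\omega)A_\lambda .
$$
For $\sigma\ge0$, both $s\lambda^{3/2}\sigma^2(\lambda+s^2\sigma^2)^{-2}$ and $\sigma\lambda(\lambda+s^2\sigma^2)^{-1}$ are at most $\min(\sigma,\sqrt\lambda/s)$. By the spectral theorem and (5.1), each of the two operators $Y$ just displayed satisfies
$$|Yc|^2\le\min\bigl(\langle c,\Sigma c\rangle,\lambda s^{-2}|c|^2\bigr).$$
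By (5.2), $B_\lambda$ and $D_\lambda$ are therefore $\lambda$-admissible. Since $E\operatorname{tr}\Sigma\le n$, Lemma 2 also gives
$$
\|B_\lambda\|_2,\ \|D_\lambda\|_2\le\sqrt n,\qquad \|B_\lambda-B_\lambda^\circ\|_2,\ \|D_\lambda-D_\lambda^\circ\|_2\le K\sqrt n\,e^{-N/6}. \tag{5.3}
$$

As $\lambda\to\infty$ we have $\bar A_\lambda\to\mathrm{Id}$. Integrating the derivative of $U\bar A_\lambda\Xi\bar A_\lambda U^T$ over $[1,\infty)$, we obtain the exact identity
$$
R=sUV+sV^TU^T+KD_1\Xi D_1^T,\qquad V=\sqrt K\int_1^\infty B_\lambda\Xi D_\lambda^T\,\lambda^{-3/2}\,d\lambda . \tag{5.4}
$$

*Smoothing.* Put $h=\frac14(2N+1)^{-2}$, and let $P$ be a polynomial of degree at most $2N+1$. Markov's inequality for derivatives of polynomials gives $\max_{[0,1]}|P'|\le(2h)^{-1}\max_{[0,1]}|P|$. It follows that $|P(1)|\le2\max_{[0,1-h]}|P|$.

By the Hahn–Banach theorem there is a signed measure $\kappa$ on $[0,1-h]$, of total variation at most 2, such that $\int P\,d\kappa=P(1)$ for all these $P$. The operator $\mathcal T=\int T_\rho\,\kappa(d\rho)$ has norm at most 2 on every $L^r$, and it fixes all functions of degree at most $2N+1$. Write
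$$
[B,D]=\mathcal T\bigl\{(\mathcal TB)\,\Xi\,(\mathcal TD)^T\bigr\}.
$$

Let $B,D$ be any two of the operators $B_\lambda,D_\lambda$. Since $\Xi$ has degree at most 1, the product $B^\circ\Xi(D^\circ)^T$ has degree at most $2N+1$. Hence it equals $[B^\circ,D^\circ]$. Comparing both $B\Xi D^T$ and $[B,D]$ with it, we get from (5.3)
$$
E\bigl|B\Xi D^T-[B,D]\bigr|\le CMnKe^{-N/6}. \tag{5.5}
$$

Now define
$$
\hat V=\sqrt K\int_1^\infty[B_\lambda,D_\lambda]\,\lambda^{-3/2}d\lambda,\qquad \hat R=K[D_1,D_1],
$$
and define the symmetric matrix $\mathcal E$ by
$$
R=sU\hat V+s\hat V^TU^T+\hat R+\mathcal E. \tag{5.6}
$$
By (2.3) and (3.2), $\|U\|_4\le e^{CL}$ and $\|V\|_2,\|\hat V\|_2\le\sqrt Ke^{CL}$. Also,
$$
E\bigl(|U|\,|V-\hat V|\bigr)\le\bigl(E|V-\hat V|\bigr)^{1/2}\bigl(E\,|U|^2|V-\hat V|\bigr)^{1/2}.
$$
Thus (5.4) and (5.5) give $E|\mathcal E|\le K^2e^{CL-N/12}$, where $C$ does not depend on $C_1$. We fix $C_1$ so large that $E|\mathcal E|\le e^{-3L}$. Then $K\le CL^{k-1}$ and $1/h\le CL^2$.

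Since $T_\rho=T_\rho^GT_\rho^\nu$, we have $\hat V=\int T^G_\rho V_\rho\,\kappa(d\rho)$, where
$$
V_\rho=\sqrt K\int_1^\infty T^\nu_\rho\bigl\{(\mathcal TB_\lambda)\Xi(\mathcal TD_\lambda)^T\bigr\}\lambda^{-3/2}d\lambda .
$$
We have $\int_1^\infty\min(\sqrt\lambda,Mn)\lambda^{-3/2}d\lambda\le CL$. So Proposition B gives, for unit vectors $\theta$,
$$
\|V_\rho\theta\|_q\le C\sqrt K\,L^{2k+3},\qquad \|\hat R\theta\|_q\le CKL^{2k+2}. \tag{5.7}
$$

*Integration by parts.* Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\mathbb R^d$. By the chain rule,
$$
\operatorname{tr}\bigl(\nabla^2\phi(F_t)\,sU\hat V\bigr)=\sum_a\bigl\langle\nabla_G[\partial_a\phi(F_t)],\hat V\varepsilon_a\bigr\rangle .
$$
For a given $\rho$, write $G=\rho G'+\sqrt{1-\rho^2}\,G''$ with independent standard Gaussian vectors $G',G''$. Then $T_\rho^GV_\rho=E[V_\rho(\nu,G')\mid\zeta]$. Integrating by parts in $G''$ shows that the expectation of the above trace equals $E\langle\nabla\phi(F_t),Y\rangle$, where
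$$
Y=\int(1-\rho^2)^{-1/2}E\bigl[V_\rho(\nu,G')^TG''\bigm|\zeta\bigr]\,\kappa(d\rho).
$$
As $G''$ is independent of $(\nu,G')$ and $1-\rho^2\ge h$, (5.7) implies
$$
\|\langle\theta,Y\rangle\|_q\le C\sqrt{q/h}\,\sqrt K\,L^{2k+3}\le CL^{3k+4}.
$$

For the last two terms of (5.6) we integrate by parts in $Z$, which is independent of $\zeta$:
$$
E\operatorname{tr}\bigl(\nabla^2\phi(F_t)(\hat R+\mathcal E)\bigr)=E\langle\nabla\phi(F_t),(\hat R+\mathcal E)Z\rangle .
$$
Here $\|\langle\theta,\hat RZ\rangle\|_q\le\sqrt q\,\|\hat R\theta\|_q\le CL^{3k+4}$, and $E|\langle\theta,\mathcal EZ\rangle|\le e^{-3L}$.

So we can take $Y'_t=Y+\frac12\hat RZ$ and $Y''_t=\frac12\mathcal EZ$. These are given by formulas measurable in $t$. Their second moments are bounded in $t$ by (2.3) and (3.2). ∎

## 6. The proofs of Theorems 1 and 3.

Put $W_i(\cdot)=W((i-1,i]\times\cdot)$, and
$$
\tilde I_m(f)=\sum_{I\subset\{1,\dots,m\},\,|I|=k}\ \int f\prod_{i\in I}W_i(dx_i).
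$$
This is the part of the integral (1.2) in which the time coordinates lie in distinct unit intervals. For scalar $f$, the remaining part is a $k$-fold Wiener–Itô integral with variance at most $Cm^{k-1}\|f\|_2^2$. By (1.3),
$$
P\bigl(|J_{m,k}(f)-\tilde I_m(f)|>C\|f\|_2\,m^{(k-1)/2}x^{k/2}\bigr)\le Ce^{-x}. \tag{6.1}
$$
It is therefore enough to prove both theorems with $\tilde I_m(f)$ in place of $J_{m,k}(f)$.

*Proof of Theorem 3.* Choose $r$ with $n\le2^r<2n$, and let $\mathcal D$ be the family of dyadic subintervals of $(0,2^r]$. For $I\subset\{1,\dots,n\}$ with $|I|=k$ put
$$
f_I=f\otimes\bigl(1_{\{\max I\in D\}}\bigr)_{D\in\mathcal D}.
$$
Then $\tau^2\le(r+1)n^{k-1}$. Every interval $(0,m]$ is a disjoint union of at most $r+1$ members of $\mathcal D$. Hence
$$\langle\theta,I_{m,k}(f)-\tilde I_m(f)\rangle=\langle\theta\otimes v_m,S-\tilde S\rangle$$
for a vector $v_m$ with $|v_m|^2\le r+1$. Apply Theorem 4 with $L=x+1+\log n$ and take a union bound over $m\le n$. ∎

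*Proof of Theorem 1.* Put $\alpha=(k-1)/2+1/p$. If $p=\infty$, normalize so that $|f|\le1$.

*Truncation.* Let $\Delta_0=\{1\}$, and let $\Delta_r$, $r\ge1$, be the set of integers in $(2^{r-1},2^r]$. Put $f_r=\pi(f1_{\{|f|\le2^{r/p}\}})$. Define $I'_m$ and $\tilde I'_m$ like $I_{m,k}(f)$ and $\tilde I_m(f)$, but with the kernel $f_r$ in the terms for which $\max I\in\Delta_r$. For $p=\infty$ this changes nothing.

For $p<\infty$, both $I_{m,k}(f)-I'_m$ and $\tilde I_m(f)-\tilde I'_m$ are martingales. Their $m$-th increments have variance at most $m^{k-1}Ef^21_{\{|f|^p>m\}}$, and
$$
\sum_mm^{-2/p}Ef^21_{\{|f|^p>m\}}\le\frac p{p-2}\,E|f|^p<\infty .
$$
By the martingale convergence theorem and Kronecker's lemma, both martingales are $o(m^\alpha)$ almost surely. It remains to couple $(I'_m)$ with $(\tilde I'_m)$.

*Encoding.* Fix a horizon $2^{r_0}$. The constants below do not depend on it. We use coordinates $a=(r,D)$, where $r\le r_0$ and $D$ is a dyadic subinterval of $\Delta_r$, and we call $r$ the level of $a$. For $|I|=k$, $\max I\le2^{r_0}$, let $f_I$ have the coordinates
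$$
f_{I,a}=2^{-r\alpha}(r+1)^{-3/2}\,1_{\{\max I\in D\}}\,f_r .
$$
If $\max I\in\Delta_r$, then $\sum_a\sup f_{I,a}^2\le C2^{-r(k-1)}(r+1)^{-2}$. Hence for every $i$,
$$
\sum_{I\ni i}\sum_a\sup f_{I,a}^2\le C. \tag{6.2}
$$
Let $F^{(-1)}=\sum_If_I(\xi_I)$. For $0\le j\le r_0$, let $F^{(j)}$ be obtained from it by integrating with respect to $W_i$, instead of substituting $\xi_i$, for all $i\le2^j$.

*One block.* Put $l=j+1$. We construct a coupling in which $F^{(j-1)}$ and $F^{(j)}$ have the same coordinates on the levels $r<j$, and
$$
E|F^{(j)}-F^{(j-1)}|^2\le C2^j,\qquad P\Bigl(\max_a|F_a^{(j)}-F_a^{(j-1)}|>Cl^{4k+4}\Bigr)\le Ce^{-l}. \tag{6.3}
$$

We use the same variables outside $\Delta_j$ in both vectors. Let $\mathcal F$ be the $\sigma$-field they generate. Then
$$
F^{(j-1)}=g_\emptyset+\sum_{\emptyset\ne J\subset\Delta_j}g_J(\xi_J),\qquad F^{(j)}=g_\emptyset+\sum_{\emptyset\ne J\subset\Delta_j}\int g_J\prod_{i\in J}dW_i,
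$$
with $\mathcal F$-measurable canonical kernels $g_J$. This already gives the equality on the levels $r<j$ and, by (6.2), the first bound in (6.3).

Put $t_J^2=\sum_{I\cap\Delta_j=J}\sup|f_I|^2$. Then $\sum_{J\ni i}t_J^2\le C$. Lemma 1 gives $\|g_J(x_J)\|_{r'}\le(2r')^{k-1}t_J$ for every $x_J$ and $r'\ge2$. Take $r'$ to be a large constant multiple of $l$, and put
$$
g'_J=\pi\bigl(g_J1_{\{|g_J|\le e(2r')^{k-1}t_J\}}\bigr).
$$
Replacing all $g_J$, $J\neq\emptyset$, by $g'_J$ changes each of the two sums by a vector with second moment at most $Ce^{-r'}(2r')^{2k-2}2^j\le Ce^{-l}$. With an arbitrarily small further error, we may replace the $g'_J$ by their conditional expectations on a finite subfield of $\mathcal F$.

On each atom of this subfield apply Theorem 4 to the variables in $\Delta_j$, with $\tau\le Cl^{k-1}$ and $L=4l$. This defines the coupling.

To verify the second bound in (6.3), put $w_a^2=\sum_{I\cap\Delta_j\ne\emptyset}\sup f_{I,a}^2$. By (6.2), $\sum_aw_a^2\le C2^j$. So at most $Ce^{3l}$ coordinates have $w_a^2\ge e^{-2l}$, and Theorem 4 with a union bound takes care of them. For the other coordinates, Lemma 1 gives
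$$
\sum_{a:\,w_a^2<e^{-2l}}E\bigl(F^{(j)}_a-F^{(j-1)}_a\bigr)^4\le C\sum_{a:\,w_a^2<e^{-2l}}w_a^4\le Ce^{-l}.
$$
This proves (6.3).

*Conclusion.* Glue these couplings for $j=0,\dots,r_0$, and put
$$
\Theta=\max_j\,(j+1)^{-4k-4}\max_a|F_a^{(j)}-F_a^{(j-1)}| .
$$
By (6.3), for $u\ge C$,
$$
P(\Theta>u)\le\delta(u):=C\sum_{j\ge0}\min(e^{-j},2^ju^{-2}),
$$
and $\delta(u)\to0$ as $u\to\infty$.

A coordinate of level $r$ changes only in the steps $j\le r$, so its total change is at most $\Theta(r+1)^{4k+5}$. For $m\ge2$, the set $\{1,\dots,m\}$ is a disjoint union of at most $C\log m$ of the intervals $D$, all of levels $r$ with $2^r<2m$. Therefore
$$
|I'_m-\tilde I'_m|\le C\Theta\,m^\alpha(\log m)^{4k+8},\qquad 2\le m\le2^{r_0}.
$$

Extend both sequences by zeros and let $r_0\to\infty$. The joint laws on $\mathbb R^{\mathbb N}\times\mathbb R^{\mathbb N}$ are tight, and any weak limit point is a coupling of the infinite sequences $(I'_m)$ and $(\tilde I'_m)$. The event
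$$\bigl\{|I'_m-\tilde I'_m|\le Cu\,m^\alpha(\log m)^{4k+8}\text{ for all }m\ge2\bigr\}$$
is closed, so in the limit it has probability at least $1-\delta(u)$. Let $u\to\infty$, and extend the coupling to the sequence $(\xi_i)$ and the white noise $W$. Together with the truncation step, (6.1) and the Borel–Cantelli lemma, this proves Theorem 1. ∎

## Appendix. The reduction of Theorem 4 to finite spaces.

Let $\tau\le1$. Replace the $f_I$ by their conditional expectations on products of finite $\sigma$-fields. They remain canonical, $\tau$ does not increase, and the changes in $S$ and $\tilde S$ can be made arbitrarily small in $L^2$. So we may assume that the spaces are finite.

Let $M=\lceil e^{12L}\rceil$. For each $i$ take independent points $\xi_{i,1},\dots,\xi_{i,M}$ with law $\mu_i$, and let $\hat\mu_i$ be their empirical measure. Take also independent standard normal variables $g_{i,1},\dots,g_{i,M}$, with average $\bar g_i$. Let $\xi_i$ be one of the $M$ points, chosen uniformly at random.

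Consider $\sum_I\int f_I\prod_{i\in I}d\sigma_i$, where $\sigma_i$ is successively
$$
\delta_{\xi_i},\qquad \delta_{\xi_i}-\hat\mu_i,\qquad M^{-1/2}\sum_l(g_{i,l}-\bar g_i)\delta_{\xi_{i,l}},\qquad M^{-1/2}\sum_lg_{i,l}\delta_{\xi_{i,l}},\qquad W_i .
$$
The first choice gives $S$ and the last gives $\tilde S$.

Given the points $\xi_{i,l}$, the second and third choices give a pair of the type in Theorem 4, for the uniform measure on $\{1,\dots,M\}$. Its kernels are the canonical projections of the $f_I$ restricted to the points, so its parameter $\tau$ is at most $2^k$. The case treated in Sections 2–5 couples this pair, for each of the finitely many configurations of the points.

In the other three transitions we change one $\sigma_i$ at a time. Write the sum as $S_0+\int\varphi\,d\sigma_i$, where $(S_0,\varphi)$ depends only on the other indices and $\int\varphi\,d\mu_i=0$. All five types of measures satisfy the hypothesis of Lemma 1, so $E\int|\varphi|^4d\mu_i\le C$.

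In the transition from the first choice to the second, and from the third to the fourth, the change is $\pm\int\varphi\,d\hat\mu_i$ or $\sqrt M\,\bar g_i\int\varphi\,d\hat\mu_i$. Its $L^2$-norm is at most $CM^{-1/2}$.

In the last transition, condition on $(S_0,\varphi)$ and on the points. We have to couple centred Gaussian vectors with covariances $\hat\Phi=\int\varphi\otimes\varphi\,d\hat\mu_i$ and $\Phi=\int\varphi\otimes\varphi\,d\mu_i$. Realize them as $\hat\Phi^{1/2}Z$ and $\Phi^{1/2}Z$ with one standard Gaussian vector $Z$. For a unit vector $\theta$,
$$
E\langle\theta,(\hat\Phi^{1/2}-\Phi^{1/2})Z\rangle^2\le E|\hat\Phi^{1/2}-\Phi^{1/2}|_{\rm op}^2\le E|\hat\Phi-\Phi|_{\rm op}\le CM^{-1/2}.
$$

After gluing, these $3n$ changes contribute at most $CnM^{-1/4}\le Ce^{-2L}$ in $L^2$ in every direction. By Chebyshev's inequality, Theorem 4 follows from its special case.
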